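\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JB}{\mathrm{JB}}
\newcommand{\bo}{\mathbin{\scriptstyle\square}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ri}{ri}
\let\phi=\varphi
\let\epsilon=\varepsilon

\begin{document}

\title{\bf Flats, horoballs and the metric compactification of\\ noncompact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Hermitian symmetric space of noncompact type be realised as the open unit ball $D$ of a $\JB^*$-triple $(V,\|\cdot\|)$, and let $\rho$ be its Carath\'eodory distance. Chu, Cueto-Avellaneda and Lemmens found all horofunctions of $(D,\rho)$ and of $(V,\|\cdot\|)$. They proved that the exponential map extends to a homeomorphism between the two metric compactifications, and that both are modelled on the closed dual unit ball with its faces. We give a short proof of all these statements which treats $D$ and $V$ at once. Convergence to the boundary is settled by the triangle inequality in a flat. Boundary points are told apart by the points of least Euclidean norm in their horoballs.
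\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric space of noncompact type has many compactifications \cite{BJ}, and a number of them arise as metric (or horofunction) compactifications for invariant Finsler distances. This holds for the maximal Satake compactification \cite{KL}, and indeed for all generalised Satake compactifications \cite{HSWW}. The resulting space often has the shape of the dual unit ball of the Finsler norm: it is homeomorphic to that ball, and each class of horofunctions with bounded difference fills the relative interior of a face. Results of this kind were obtained for polyhedral norms in \cite{JS} and for symmetric cones in \cite{L,LP}.

For a Hermitian symmetric space $M$ of noncompact type, a natural Finsler distance is the Carath\'eodory distance $\rho$. One can map $M$ biholomorphically, and hence isometrically, onto the open unit ball $D$ of a finite dimensional $\JB^*$-triple $(V,\|\cdot\|)$, sending the base point to $0$, see \cite{Ka,Lo}. Chu, Cueto-Avellaneda and Lemmens \cite{CCL} gave formulae for all horofunctions of $(D,\rho)$ and of $(V,\|\cdot\|)$. They constructed a homeomorphism from $V\cup V(\infty)$ onto the closed dual unit ball which takes equivalence classes to relative interiors of faces, and they extended $\exp_0\colon V\to D$ to a homeomorphism of the compactifications which respects the classes. Their description has since been applied to distance-preserving maps in \cite{LW}. We know of no other proof of the full result.

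The purpose of this paper is to give a simpler proof. The horofunctions of $D$ and $V$ are determined in Theorems \ref{horD} and \ref{horV}, the homeomorphism onto the dual ball is obtained in Theorem \ref{homeo}, classes are matched with faces in Theorem \ref{geometry}, and the exponential map is extended in Theorem \ref{exp}. These give Theorems 4.4, 5.2, 6.5, 7.4 and 8.1 of \cite{CCL}, with the same formulae and the same maps. No result of \cite{CCL} is assumed.

In \cite{CCL} the topology and geometry of each compactification are extracted from the formula for its horofunctions. Here the formulae play no part in that task. We use three elementary properties common to $D$ and $V$ (Lemma \ref{metric}), and draw two consequences from them. First, a sequence going to infinity in a flat lies, up to a small error, between two points of a fixed geodesic, so it has the same limit as that geodesic (Lemma \ref{conv}). Second, the geodesic can be read off from its limit, because it passes through the point of least Euclidean norm in each sufficiently deep horoball (Lemma \ref{ball}). The second fact decides when geodesics in different flats have equal, or equivalent, limits. We therefore need no asymptotics of operators along varying Peirce decompositions, no separate study of sequences of horofunctions, and no detour distance. Invariance of domain and the classification of the faces of the dual ball \cite{ER} are not used either.

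Several ingredients come from earlier work. The geodesics (\ref{gamma}) and the map (\ref{phi}) are those of \cite{CCL}. The two limits at the end of Section \ref{sec:hor} are computed as in \cite[Lemmas 8.3 and 5.1]{CCL}, the latter now only along a straight line; the first computation goes back to Chu and Rigby \cite{CR}. Reduction to a flat by the isotropy group is standard \cite{HSWW,KL}, and Lemma \ref{conv} is close in spirit to the interlacing of almost geodesics used in \cite{HSWW} to study the closure of a flat. What appears to be new is Lemma \ref{ball} and the joint treatment of $D$ and $V$ that it allows.

Sections \ref{sec:prelim} and \ref{sec:jordan} fix the notation and list the textbook facts on which the proof depends.

\section{Horofunctions and geodesics}\label{sec:prelim}

Let $(X,d)$ be a separable metric space with base point $0$. Under pointwise convergence, the $1$-Lipschitz functions on $X$ vanishing at $0$ form a compact metrisable space. The map $y\mapsto h_y$, where
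\[
h_y(z)=d(z,y)-d(0,y)\qquad(z\in X),
\]
is a continuous injection of $X$ into this space. The closure of its image is the {\em metric compactification} $X\cup X(\infty)$, in which $y$ is identified with $h_y$. The added points form the set $X(\infty)$ of {\em horofunctions}. Two horofunctions are {\em equivalent}, written $h\sim h'$, if $h-h'$ is bounded. The sublevel sets of a horofunction are its {\em horoballs}.

Suppose that $\gamma\colon\R\to X$ satisfies $d(\gamma(s),\gamma(t))=|s-t|$ for all $s,t$, and $d(0,\gamma(t))=t$ for large $t$. Then $d(z,\gamma(t))-t$ is nonincreasing in $t$, and for large $t$ it equals $h_{\gamma(t)}(z)\geq-d(0,z)$. So
\begin{equation}\label{bus}
\xi(z)=\lim_{t\to\infty}\big(d(z,\gamma(t))-t\big)=\inf_{t}\big(d(z,\gamma(t))-t\big)
\end{equation}
defines a point of $X\cup X(\infty)$, and $\xi(\gamma(t))=-t$. Each $h_y$ is bounded below and $\xi$ is not, so $\xi$ is a horofunction. Being a limit along a geodesic, it is a {\em Busemann point} in the sense of \cite{Ri}.

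\section{Jordan triples and flats}\label{sec:jordan}

A {\em $\JB^*$-triple} is a complex Banach space $V$ with a continuous product $\{x,y,z\}$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, whose box operators $x\bo y=\{x,y,\cdot\}$ obey two conditions. One is the identity
\[
(a\bo b)(x\bo y)-(x\bo y)(a\bo b)=\{a,b,x\}\bo y-x\bo\{b,a,y\}.
\]
The other is that $x\bo x$ is Hermitian, with nonnegative spectrum and norm $\|x\|^2$. Throughout, $V\neq\{0\}$ is finite dimensional and $D$ is its open unit ball. In particular, $\|x\|^2$ is the largest eigenvalue of $x\bo x$. We refer to \cite{C1,C2,Lo} for the material in this section.

A {\em tripotent} is an element $e$ with $\{e,e,e\}=e$. It splits $V$ into the eigenspaces $V_k(e)$ of $e\bo e$ for the eigenvalues $k/2$, $k=0,1,2$. The associated Peirce projections $P_k(e)$ are contractive, and
\begin{equation}\label{peirce}
\{V_i(e),V_j(e),V_k(e)\}\subseteq V_{i-j+k}(e),
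\end{equation}
where $V_l(e)=\{0\}$ for $l\notin\{0,1,2\}$. A tripotent $e\neq0$ is {\em minimal} if $V_2(e)=\C e$, and tripotents $e,c$ are {\em orthogonal} if $e\bo c=0$. A {\em frame} is a maximal family $e_1,\ldots,e_r$ of mutually orthogonal minimal tripotents; its length $r$ is the rank of $V$. We call the real span of a frame a {\em flat}. The following facts are classical.

\begin{enumerate}
\item[(J1)] Each $x\in V$ has a {\em spectral decomposition} $x=\sum_{i=1}^r\lambda_ie_i$ in some frame, with all $\lambda_i\geq0$. The element $x$ determines the $\lambda_i$ up to order, and it determines the tripotent $\sum_{i\colon\lambda_i=\lambda}e_i$ for each $\lambda>0$, see \cite[Corollary 3.12 and \S5]{Lo}. In any frame, $\|\sum_i\zeta_ie_i\|=\max_i|\zeta_i|$ for $\zeta_i\in\C$.
\item[(J2)] The automorphism group $K$ of $V$ is a compact group of linear isometries, and it acts transitively on the flats \cite[\S5]{Lo}. This is the usual conjugacy of maximal flats through a point of a symmetric space.
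\item[(J3)] There is a $K$-invariant inner product $[\cdot,\cdot]$ on $V$ for which frames are orthonormal and $y\bo x$ is the adjoint of $x\bo y$. It is the trace form $\mathrm{Tr}(x\bo y)$, rescaled on each simple factor so that minimal tripotents have length $1$.
\end{enumerate}

For a minimal tripotent $c$, (J3) gives $P_2(c)z=[z,c]c$, so that
\begin{equation}\label{contr}
|[z,c]|\leq\|z\|\qquad(z\in V).
\end{equation}
If $u=\sum_i\mu_ie_i$ is a spectral decomposition, it follows that the functional $[\cdot,u]$ has norm $\|u\|_*=\sum_i\mu_i$, attained at $\sum_ie_i$. Thus $u\mapsto[\cdot,u]$ identifies
\[
D^\circ=\{u\in V\colon\|u\|_*\leq1\}
\]
with the closed dual unit ball of $(V,\|\cdot\|)$.

By (J1), an odd continuous function $f\colon\R\to\R$ induces a well-defined $K$-equivariant map of $V$, given in every frame by
\[
f\Big(\sum_i\lambda_ie_i\Big)=\sum_if(\lambda_i)e_i\qquad(\lambda_i\in\R).
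\]
This map is continuous, as is every $K$-equivariant map of $V$ that is continuous on a flat. Indeed, given $x_n\to x$, one writes $x_n=k_nx_n'$ with $k_n\in K$ and $x_n'$ in that flat, and passes to subsequences along which $(k_n)$ and $(x_n')$ converge. The exponential map of the Bergman metric at $0$ is the homeomorphism $\exp_0=\tanh\colon V\to D$, see \cite[Lemma 4.3 and Corollary 4.8]{Lo}.

Let $\omega$ be the distance on the unit disc $\mathbb{D}$ given by the metric $|d\zeta|/(1-|\zeta|^2)$, so that $\omega(\tanh s,\tanh t)=|s-t|$. The {\em Carath\'eodory distance} $\rho(z,y)$ is the supremum of $\omega(f(z),f(y))$ over all holomorphic $f\colon D\to\mathbb{D}$. It induces the usual topology of $D$. Holomorphic maps do not increase Carath\'eodory distances, and the Carath\'eodory distance of $\mathbb{D}^r$ is the maximum of the distances $\omega$ in the coordinates.

The last two facts are needed only for Theorem \ref{horD}. They concern the {\em Bergman operators} $B(z,y)x=x-2\{z,y,x\}+\{z,\{y,x,y\},z\}$. By \cite[Proposition 3.2.13 and Lemma 3.2.17]{C1} and \cite[Theorem 3.5.9]{C2},
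\begin{equation}\label{cosh}
\cosh^2\rho(z,y)=\|B(z,z)^{-1/2}B(z,y)B(y,y)^{-1/2}\|\qquad(y,z\in D).
\end{equation}
Mutually orthogonal tripotents $e_1,\ldots,e_p$ split $V$ into the joint eigenspaces on which $2\,e_k\bo e_k=\delta_{ik}+\delta_{jk}$ for $k=1,\ldots,p$, where $0\leq i\leq j\leq p$. If $P_{ij}$ are the corresponding {\em joint Peirce projections} and $y=\sum_{i=1}^p\tanh(\lambda_i)e_i$, then by \cite[Corollary 3.15]{Lo},
\begin{equation}\label{berg}
B(y,y)^{-1/2}=\sum_{0\leq i\leq j\leq p}\cosh(\lambda_i)\cosh(\lambda_j)P_{ij}\qquad(\lambda_0=0).
\end{equation}

\section{Horofunctions of $D$ and $V$}\label{sec:hor}

From now on $(X,d,\theta)$ stands for either of
\[
(D,\rho,\tanh)\qquad\mbox{and}\qquad(V,\mbox{norm distance},\mathrm{id}).
\]
We regard $\theta$ both as an increasing odd function on $\R$ and as the induced homeomorphism $V\to X$.

\begin{lemma}\label{metric}
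In both cases the following hold.
\begin{enumerate}
\item[\rm(M1)] The group $K$ acts on $X$ by isometries and commutes with $\theta$.
\item[\rm(M2)] If $x$ and $y$ lie in a common flat, then $d(\theta(x),\theta(y))=\|x-y\|$.
\item[\rm(M3)] For each minimal tripotent $c$, the function $z\mapsto\theta^{-1}(\re[z,c])$ is $1$-Lipschitz on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (M1) is clear, and so is the case $X=V$ in view of (\ref{contr}). Let $X=D$. For any frame, the holomorphic map $\zeta\mapsto\sum_i\zeta_ie_i$ from $\mathbb{D}^r$ to $D$ has the holomorphic left inverse $z\mapsto([z,e_i])_i$, which maps $D$ into $\mathbb{D}^r$ by (\ref{contr}). It is therefore isometric, which gives (M2). The function in (M3) is the composition of
\[
[\cdot,c]\colon D\to\mathbb{D},\qquad\re\colon\mathbb{D}\to((-1,1),\omega),\qquad\tanh^{-1}\colon((-1,1),\omega)\to\R.
\]
The first map is holomorphic, the second does not increase the metric $|d\zeta|/(1-|\zeta|^2)$, and the third is an isometry.
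\end{proof}

We attach a geodesic to each $u\in\partial D^\circ$. Omitting the zero terms of a spectral decomposition, write $u=\sum_{i=1}^p\mu_ie_i$ with $\mu_i>0$, and put
\[
\alpha_i=\log\frac{\|u\|}{\mu_i},\qquad e=e(u)=\sum_{i=1}^pe_i,\qquad a=a(u)=\sum_{i=1}^p\alpha_ie_i.
\]
By (J1), $e$ and $a$ depend only on $u$. We have $\min_i\alpha_i=0$ and
\begin{equation}\label{u}
u=\frac{\sum_{i=1}^p\exp(-\alpha_i)e_i}{\sum_{i=1}^p\exp(-\alpha_i)}.
\end{equation}
Conversely, any mutually orthogonal minimal tripotents $e_1,\ldots,e_p$ and reals $\alpha_i$ with $\min_i\alpha_i=0$ arise in this way from the point (\ref{u}). By (M2), the path
\begin{equation}\label{gamma}
\gamma_u(t)=\theta(te-a)=\sum_{i=1}^p\theta(t-\alpha_i)e_i\qquad(t\in\R)
\end{equation}
is a geodesic, with $d(0,\gamma_u(t))=t$ for $t\geq\|a\|$. Let $\xi_u\in X(\infty)$ be its limit (\ref{bus}). By (M1), $\xi_{ku}(kz)=\xi_u(z)$ for $k\in K$.

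\begin{lemma}\label{conv}
Let $(x_n)$ be a sequence in $V$ with $\|x_n\|\to\infty$ and $\sinh(x_n)/\|\sinh(x_n)\|_*\to u$. Then $\theta(x_n)\to\xi_u$ in $X\cup X(\infty)$.
\end{lemma}
\begin{proof}
Put $y_n=\theta(x_n)$ and $t_n=\|x_n\|=d(0,y_n)$. Suppose first that $x_n=\sum_{i=1}^r\lambda_{in}e_i$ in a fixed frame, with all $\lambda_{in}\geq0$. Then $u=\sum_{i=1}^r\mu_ie_i$ with $\mu_i\geq0$, and we number the frame so that $\mu_i>0$ exactly for $i\leq p$. Since
\[
\exp(\lambda_{in}-t_n)=\frac{\sinh\lambda_{in}}{\sinh t_n}+o(1)\to\frac{\mu_i}{\|u\|},
\]
we have $\epsilon_n=\max_{i\leq p}|t_n-\lambda_{in}-\alpha_i|\to0$, while $t_n-\lambda_{in}\to\infty$ for $i>p$.

Fix $s\in\R$, and let $n$ be so large that $t_n\geq s$ and $\lambda_{in}\leq t_n-s$ for all $i>p$. Comparing coordinates and using (M2), we find
\[
d(y_n,\gamma_u(2t_n))\leq t_n+\epsilon_n\qquad\mbox{and}\qquad d(\gamma_u(s),y_n)\leq t_n-s+\epsilon_n.
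\]
For $z\in X$, (\ref{bus}) and the triangle inequality now give
\[
\xi_u(z)\leq d(z,\gamma_u(2t_n))-2t_n\leq h_{y_n}(z)+\epsilon_n\leq d(z,\gamma_u(s))-s+2\epsilon_n.
\]
Letting $n\to\infty$ and then $s\to\infty$ shows that $h_{y_n}(z)\to\xi_u(z)$.

In general it is enough to find, in each subsequence of $(y_n)$, a further subsequence tending to $\xi_u$. By (J2), $x_n=k_nx_n'$ with $k_n\in K$ and all $x_n'$ in one flat. We may assume that $k_n\to k$ and that all $x_n'$ lie in one closed orthant of the flat. After a change of signs in the frame, the first case applies to $(x_n')$ and $k^{-1}u$. As $d(k_n^{-1}z,k^{-1}z)\to0$, we obtain
\[
h_{y_n}(z)=h_{\theta(x_n')}(k_n^{-1}z)=h_{\theta(x_n')}(k^{-1}z)+o(1)\to\xi_{k^{-1}u}(k^{-1}z)=\xi_u(z).\qedhere
\]
\end{proof}

\begin{corollary}\label{all}
We have $X(\infty)=\{\xi_u\colon u\in\partial D^\circ\}$. In particular, all horofunctions of $D$ and of $V$ are Busemann points.
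\end{corollary}
\begin{proof}
A horofunction is the limit of a sequence $(\theta(x_n))$. No subsequence of $(x_n)$ converges in $V$, so $\|x_n\|\to\infty$. Since $\partial D^\circ$ is compact, Lemma \ref{conv} applies to a subsequence.
\end{proof}

To list the horofunctions it only remains to evaluate the limit (\ref{bus}) along $\gamma_u$. In the next two theorems, $e_1,\ldots,e_p$ runs through the families of mutually orthogonal minimal tripotents with $1\leq p\leq r$, the $\alpha_i$ run through the reals with $\min_i\alpha_i=0$, and $e=e_1+\cdots+e_p$. In each case we show that the function displayed is $\xi_u$, with $u$ given by (\ref{u}).

\begin{theorem}\label{horD}
The horofunctions of $(D,\rho)$ are precisely the functions
\begin{equation}\label{formD}
z\mapsto\frac12\log\Big\|\sum_{1\leq i\leq j\leq p}\exp(-\alpha_i)\exp(-\alpha_j)B(z,z)^{-1/2}B(z,e)P_{ij}\Big\|.
\end{equation}
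\end{theorem}
\begin{proof}
Put $y=\gamma_u(t)$ in (\ref{cosh}), multiply by $4\exp(-2t)$, and let $t\to\infty$. The left-hand side tends to $\exp(2\xi_u(z))$. On the right-hand side, $y\to e$, and by (\ref{berg}),
\[
4\exp(-2t)B(y,y)^{-1/2}\to\sum_{1\leq i\leq j\leq p}\exp(-\alpha_i)\exp(-\alpha_j)P_{ij}.\qedhere
\]
\end{proof}

\begin{theorem}\label{horV}
The horofunctions of $(V,\|\cdot\|)$ are precisely the functions
\begin{equation}\label{formV}
x\mapsto\Lambda_{V_2(e)}\Big(-\frac12\big(e\bo P_2(e)x+P_2(e)x\bo e\big)-\sum_{i=1}^p\alpha_i\,e_i\bo e_i\Big),
\end{equation}
where $\Lambda_{V_2(e)}$ denotes the largest eigenvalue of the restriction to $V_2(e)$.
\end{theorem}
\begin{proof}
Let $y=x+a$, $T=-\frac12(e\bo y+y\bo e)$ and $N=I-e\bo e$. Both operators are self-adjoint, and $N$ is positive semidefinite with kernel $V_2(e)$. Expanding $(te-y)\bo(te-y)$, whose largest eigenvalue is $\|te-y\|^2$, we get
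\[
\xi_u(x)=\lim_{t\to\infty}\frac{\|te-y\|^2-t^2}{2t}=\lim_{t\to\infty}\,\max_{[v,v]=1}\Big([Tv,v]-\frac t2[Nv,v]\Big).
\]
The maximum is at least $m=\max\{[Tv,v]\colon v\in V_2(e),\ [v,v]=1\}$. So maximisers $v_t$ satisfy $[Nv_t,v_t]\to0$, and they accumulate only in $V_2(e)$. As the maximum is at most $[Tv_t,v_t]$, it tends to $m$. Hence $\xi_u(x)=m=\Lambda_{V_2(e)}(P_2(e)T)$. Finally, $e\bo a=a\bo e=\sum_i\alpha_i\,e_i\bo e_i$, and by (\ref{peirce}) the components of $x$ in $V_0(e)$ and $V_1(e)$ contribute nothing to $P_2(e)T$ on $V_2(e)$. This gives (\ref{formV}).
\end{proof}

\section{Homeomorphism with the dual ball}

For $x\in V$ with spectral decomposition $x=\sum_{i=1}^r\lambda_ie_i$, let
\begin{equation}\label{phi}
\phi(x)=\frac{\sinh(x)}{\sum_{i=1}^r\cosh\lambda_i}.
\end{equation}
Define $\phi_X\colon X\cup X(\infty)\to D^\circ$ by
\[
\phi_X(\theta(x))=\phi(x)\quad(x\in V),\qquad\phi_X(\xi_u)=u\quad(u\in\partial D^\circ).
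\]
Thus $\phi_X$ sends the horofunction (\ref{formD}), or (\ref{formV}), to the point (\ref{u}).

\begin{theorem}\label{homeo}
For $X=D$ and for $X=V$, the map $\phi_X$ is a well-defined homeomorphism of $X\cup X(\infty)$ onto $D^\circ$.
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{interior}
The map $\phi$ is a homeomorphism of $V$ onto the interior of $D^\circ$, and $\|\phi(x_n)\|_*\to1$ if and only if $\|x_n\|\to\infty$.
\end{lemma}
\begin{proof}
The map is $K$-equivariant and continuous on flats, so it is continuous. The second assertion follows from
\[
1-\|\phi(x)\|_*=\frac{\sum_i\exp(-\lambda_i)}{\sum_i\cosh\lambda_i}>0.
\]
Hence $\phi$ is a proper map into the interior of $D^\circ$, and it suffices to show that it is bijective. Now $\phi(0)=0$, and $\sinh$ is a bijection of $V$. If $\sinh(x)=sw$, where $s>0$ and $w\in\partial D^\circ$ has spectral decomposition $\sum_{i=1}^r\mu_ie_i$, then
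\[
\phi(x)=\Big(\sum_{i=1}^r\sqrt{s^{-2}+\mu_i^2}\Big)^{-1}w.
\]
As $s$ runs through $(0,\infty)$, the coefficient of $w$ increases strictly from $0$ to $1$.
\end{proof}

The next lemma is the key step. It implies that $\gamma_u(t)$ is the point of the horoball $\{\xi_u\leq-t\}$ nearest to $0$ for the inner product $[\cdot,\cdot]$.

\begin{lemma}\label{ball}
Let $u\in\partial D^\circ$ and $t\geq\|a(u)\|$. If $z\in X$ and $\xi_u(z)\leq-t$, then
\[
\re[z,\gamma_u(t)]\geq[\gamma_u(t),\gamma_u(t)].
\]
\end{lemma}
\begin{proof}
For $i\leq p$, (M3) gives $d(z,\gamma_u(s))\geq s-\alpha_i-\theta^{-1}(\re[z,e_i])$. Subtracting $s$ and letting $s\to\infty$, we get $-t\geq-\alpha_i-\theta^{-1}(\re[z,e_i])$, that is,
\[
\re[z,e_i]\geq\theta(t-\alpha_i).
\]
Multiply by $\theta(t-\alpha_i)\geq0$ and sum over $i$.
\end{proof}

We shall combine this with a remark which follows on expanding $[x-y,x-y]$:
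\begin{equation}\label{trick}
\mbox{if }\re[x,y]\geq[x,x]\mbox{ and }\re[x,y]\geq[y,y],\mbox{ then }x=y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{homeo}]
Suppose that $\xi_u=\xi_v$. This function takes the value $-t$ at both $\gamma_u(t)$ and $\gamma_v(t)$, so Lemma \ref{ball} and (\ref{trick}) give $\gamma_u(t)=\gamma_v(t)$ for all large $t$. By (\ref{u}) and (\ref{phi}),
\[
u=\lim_{t\to\infty}\phi\big(te(u)-a(u)\big)=\lim_{t\to\infty}\phi\big(te(v)-a(v)\big)=v.
\]
Together with Corollary \ref{all} and Lemma \ref{interior}, this shows that $\phi_X$ is a well-defined bijection. Let $\Psi$ be its inverse.

If interior points $w_n$ of $D^\circ$ tend to $w\in D^\circ$, then $\Psi(w_n)\to\Psi(w)$. For interior $w$ this follows from Lemma \ref{interior}. For $w\in\partial D^\circ$ it follows from Lemma \ref{conv} with $x_n=\phi^{-1}(w_n)$, since $\|x_n\|\to\infty$ and $w_n$ is a positive multiple of $\sinh(x_n)$.

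Now let $u_n\to w$ be any convergent sequence in $D^\circ$, and fix a metric on $X\cup X(\infty)$. By the previous paragraph there are interior points $w_n$ within $1/n$ of $u_n$ such that $\Psi(w_n)$ is within $1/n$ of $\Psi(u_n)$. Then $\Psi(w_n)\to\Psi(w)$, so $\Psi(u_n)\to\Psi(w)$. Thus $\Psi$ is a continuous bijection between compact metric spaces, and hence a homeomorphism.
\end{proof}

\section{Geometry of the boundary}

Both the equivalence classes in $X(\infty)$ and the faces of $D^\circ$ are governed by the tripotent $e(u)$. We begin with the classes.

\begin{proposition}\label{parts}
For $u,v\in\partial D^\circ$, we have $\xi_u\sim\xi_v$ if and only if $e(u)=e(v)$.
\end{proposition}
\begin{proof}
Let $e(u)=e(v)=e$. The point $te$ shares a flat with $te-a(u)$, and also one with $te-a(v)$. By (M2) and the triangle inequality, $d(\gamma_u(t),\gamma_v(t))\leq\|a(u)\|+\|a(v)\|$ for all $t$. The same bound then holds for $|\xi_u-\xi_v|$.

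Conversely, let $|\xi_u-\xi_v|\leq C$. Then $\xi_u(\gamma_v(t+C))\leq-t$, so for large $t$ Lemma \ref{ball} gives
\[
\re[\gamma_v(t+C),\gamma_u(t)]\geq[\gamma_u(t),\gamma_u(t)].
\]
Divide by $\theta(t)^2$ and let $t\to\infty$. Since $\theta(t+\beta)/\theta(t)\to1$ for every $\beta\in\R$, we obtain $\re[e(v),e(u)]\geq[e(u),e(u)]$. The same holds with $u$ and $v$ exchanged, so $e(u)=e(v)$ by (\ref{trick}).
\end{proof}

We need the following facts about a finite dimensional convex set \cite[Theorems 18.1 and 18.2]{Ro}. The relative interiors $\ri F$ of its nonempty faces $F$ form a partition of it, and every relatively open convex subset lies in one member of this partition. Moreover, a face that meets $\ri F$ contains $F$.

For a tripotent $e\neq0$ we have $|[e,u]|\leq\|u\|_*$. Hence
\[
F_e=\{u\in D^\circ\colon[e,u]=1\}
\]
is a face of $D^\circ$ contained in $\partial D^\circ$. It contains the set $S_e=\{u\in\partial D^\circ\colon e(u)=e\}$, which in turn contains the point $e/[e,e]$.

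\begin{theorem}\label{geometry}
The boundary faces of $D^\circ$ are the sets $F_e$, where $e\neq0$ is a tripotent. For $X=D$ and for $X=V$, the map $\phi_X$ takes the equivalence class of $\xi_u$ onto $\ri F_{e(u)}$.
\end{theorem}
\begin{proof}
We show that $\ri F_e=S_e$. The first assertion then holds because the sets $S_e$ cover $\partial D^\circ$, and the second follows from Proposition \ref{parts}.

Let $v=\sum_j\nu_jc_j\in F_e$ be a spectral decomposition with the zero terms omitted. We have $\sum_j\nu_j[e,c_j]=1=\sum_j\nu_j$, so (\ref{contr}) forces $[e,c_j]=1$ for all $j$. Summing over $j$ gives
\begin{equation}\label{face}
[e,e(v)]=[e(v),e(v)]\qquad(v\in F_e).
\end{equation}
Now take $v\in\ri F_e$ and put $c=e(v)$. The face $F_c$ contains $v$, so it contains $F_e$. Applying (\ref{face}) to $v\in F_e$ and to $e/[e,e]\in F_c$, we get $[e,c]=[c,c]$ and $[c,e]=[e,e]$. By (\ref{trick}), $c=e$. Thus $\ri F_e\subseteq S_e$.

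On the other hand, each $u=\sum_{i=1}^p\mu_ie_i\in S_e$, with all $\mu_i>0$, lies in the relatively open simplex with vertices $e_1,\ldots,e_p$. The barycentre of this simplex is $e/[e,e]$, which does not depend on $u$. So $S_e$ lies in the relative interior of a single face. Since $S_e$ contains the nonempty set $\ri F_e$, that face is $F_e$.
\end{proof}

\section{Extending the exponential map}

The two compactifications have been identified with the same ball, so comparing them takes no further work.

\begin{theorem}\label{exp}
The map $\exp_0\colon V\to D$ extends to a homeomorphism $V\cup V(\infty)\to D\cup D(\infty)$. The extension sends the horofunction (\ref{formV}) to the horofunction (\ref{formD}) with the same $e_i$ and $\alpha_i$, and it maps each equivalence class in $V(\infty)$ onto an equivalence class in $D(\infty)$.
\end{theorem}
\begin{proof}
By Theorem \ref{homeo}, $\phi_D^{-1}\circ\phi_V$ is a homeomorphism. It sends $x\in V$ to $\tanh(x)=\exp_0(x)$, and it sends the horofunction $\xi_u$ of $V$ to the horofunction $\xi_u$ of $D$. By Proposition \ref{parts}, the classes on both sides are the sets on which $e(u)$ is constant.
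\end{proof}

Carrying Theorems \ref{homeo} and \ref{geometry} back along the isometry $M\to D$, we arrive at the statement for symmetric spaces.

\begin{corollary}
The metric compactification of a Hermitian symmetric space of noncompact type, with its Carath\'eodory distance, is homeomorphic to the closed dual unit ball $D^\circ$ by a map under which the equivalence classes of horofunctions correspond to the relative interiors of the boundary faces.
\end{corollary}

\end{document}
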